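\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Thm*}{Theorem}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\SCL}{\mathcal{SCL}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\KKhat}{\hat{\mathcal{K}}}
\newcommand{\LLhat}{\hat{\mathcal{L}}}
\newcommand{\PPhat}{\hat{\mathcal{P}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\ult}{\underline{t}}
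\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\id}{id}

\title{Operadic actions on string links with any number of strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 2$ we construct an explicit colored operad $\SCL_n$ of little cubes, and prove that the space of $n$--string links is homotopy equivalent to the product of a free $\SCL_n$--algebra and the pure braid group. The case $n=2$ is a theorem of Batelier and Ducoulombier, who conjectured an extension to more strands. Algebraically, we show that the monoid of $n$--string links is the semidirect product of a right-angled Artin monoid and the pure braid group, so that it embeds in a group. Topologically, we show that every component of the space of $n$--string links is homotopy equivalent to an explicit product of components of the space of long knots.
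\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Motivation and context}

Schubert \cite{Schubert} proved that knots form a free commutative monoid under connected sum. Budney \cite{Budney} lifted this theorem from isotopy classes to the space $\KK$ of long knots. He made the little $2$--cubes operad $\CC_2$ act on a space $\KKhat\simeq\KK$, and showed that the resulting algebra is freely generated by the space of prime knots.

The space $\LL_n$ of $n$--string links also carries a stacking product, and one may ask for the same kind of description. For $n=2$ it was obtained in three steps. Blair, Burke and Koytcheff \cite{BBK} determined the monoid $\pi_0\LL_2$. Burke and Koytcheff \cite{BK} showed that the links without central factors form a free algebra over the little intervals operad. Batelier and Ducoulombier \cite[Theorems 3.9 and 4.11]{BD} then introduced a four-colored operad $\SCL$, the Swiss-cheese operad for links. They proved that the $2$--string links of linking number zero, together with three copies of $\KKhat$, form a free $\SCL$--algebra up to homotopy.

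Much less was known for $n\geq3$, where the pure braids are no longer central and prime links commute in more complicated patterns. Conditions for two primes to commute are given in \cite{BBK}, where it is also asked whether a prime factor can be cancelled. Tarkaev \cite{Tarkaev} proved, for all $n$, that the prime factors of a string link are unique up to order and up to multiplication by braids on both sides. This does not say which orders and which braids occur, so it gives no presentation of the monoid. Batelier and Ducoulombier conjectured that their two theorems extend to any number of strands. They predicted an operad with many colors, containing the operads for fewer strands, and named the unknown structure of $\pi_0\LL_n$ as the first obstacle.

\subsection*{Present work}

We prove this conjecture for all $n$. The colors of our operad $\SCL_n$ are the isotopy classes of essential connected subsurfaces of the $n$--punctured disk. A subsurface $s$ with $k$ holes groups some of the strands into $k$ bundles, and one can tie a $k$--string link in these bundles. Let $X_s$ be the space of framed $k$--string links attached to $s$ in this way, and let $o$ be the color of the whole punctured disk.

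\begin{Thm*}[Theorem \ref{action}]
The family $X=(X_s)$ is an $\SCL_n$--algebra.
\end{Thm*}

Call a prime string link an \emph{atom} if it does not come, up to a braid, from a smaller subsurface. We select one atom in each class modulo right multiplication by framed pure braids, in a way that is invariant under conjugation. A \emph{letter} is a selected atom tied along a subsurface. The letters generate a submonoid $\TT_n$ of $\pi_0\LL_n$.

\begin{Thm*}[Theorem \ref{monoid} and Corollary \ref{cancel}]
The monoid $\pi_0\LL_n$ is the semidirect product $\TT_n\rtimes PB_n$, where $PB_n$ is the pure braid group. The monoid $\TT_n$ is presented by the letters and the relations $xy=yx$, for letters $x,y$ whose subsurfaces can be made disjoint. In particular, $\pi_0\LL_n$ embeds in a group.
\end{Thm*}

This answers the cancellation question of \cite{BBK}. Let $\QQ_s\subset X_s$ be the space of selected atoms, and $X^0_s\subset X_s$ the union of the components that are products of letters. Our main result is the following.

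\begin{Thm*}[Theorem \ref{free}]
The structure map $\SCL_n[\QQ]\to X^0$ from the free algebra on $\QQ$ is a homotopy equivalence in every color. Moreover, $\LL_n\simeq \SCL_n[\QQ]_o\times PB_n$.
\end{Thm*}

For $n=2$ there are four colors, the selection of atoms involves no choice, and we recover the theorem of \cite{BD}. We do not use the two-strand results of \cite{BBK,BK,BD} in the proof. Finally, we compute the generating spaces.

\begin{Thm*}[Theorem \ref{components}]
The component of an atom with at least two strands is homotopy equivalent to the product of the components in $\KK$ of its outermost companion knots. Every component of $\LL_n$ is homotopy equivalent to a finite product of components of $\KK$.
\end{Thm*}

The homotopy types of the components of $\KK$ are known from work of Hatcher and Budney, see \cite{BudneyTop}. Those of $\LL_n$ are therefore determined as well.

Several ideas are borrowed. Using heights of cubes to order a composition of embeddings is due to Budney \cite{Budney}, and our formula extends that of \cite{BD}. The strategy of splitting diffeomorphism groups along incompressible surfaces is that of \cite{Budney,BK,BD}. Cutting and pasting two decomposing surfaces is the method of \cite{BBK,Tarkaev}. Atoms are close to the guts of sutured manifold theory, for which Agol and Zhang \cite{AZ} prove a uniqueness theorem in another setting. The new ingredients are the operad, the rigidity of atoms under braids, and the exact determination of the relations.

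\subsection*{Organization of the paper}

Section \ref{sec1} introduces the colors and the embedding spaces. Section \ref{sec2} defines $\SCL_n$ and finds the homotopy type of its spaces of operations. Section \ref{sec3} constructs the action. Section \ref{sec4} contains the $3$--dimensional topology and proves the other three theorems.

\section*{General framework and notations}

Spaces are compactly generated Hausdorff, and $Y_y$ is the path component of $y$ in $Y$. Manifolds are smooth and may have corners. We write $\Diff(M,R)$ for the group of diffeomorphisms of $M$ fixing $R$ pointwise, and $\Gamma(M)=\pi_0\Diff(M,\del M)$. A submanifold $M'\subset M$ of codimension zero gives a map $\Gamma(M')\to\Gamma(M)$ by extension by the identity. It is an isomorphism if $M$ is obtained by attaching a collar to part of $\del M'$.

Put $J=[-1,1]$. A \emph{little interval} is an increasing affine map $J\to J$, extended to $\R$ when needed. A \emph{little cube} is a product $l\times h$ of two little intervals. Two intervals or cubes are \emph{almost disjoint} if their images have disjoint interiors. If $l\times h$ and $l'\times h'$ are almost disjoint but $l$ and $l'$ are not, then $h$ and $h'$ are almost disjoint. In this case the cube whose second factor is nearer to $-1$ is called \emph{lower}.

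\section{Embedding spaces}\label{sec1}

\subsection{Domains and colors}

A \emph{punctured disk} $P$ is a disk from which $k(P)\geq1$ numbered open disks, the \emph{holes}, have been removed. We write $P_k\subset D^2$ for a standard one with $k$ round holes. A simple closed curve in $P$ is \emph{essential} if it encloses a hole, and its \emph{type} is the set of holes it encloses. The types of two disjoint essential curves are disjoint or nested, and they are equal exactly when the curves are parallel.

A \emph{domain} is a compact connected subsurface $\Sigma\subset\inter P$ whose boundary curves are essential. It is a punctured disk, and we number its holes in the order of the least elements of their types. It is \emph{proper} unless $P\setminus\Sigma$ is a collar of $\del P$. A proper domain has fewer holes than $P$. Two domains are \emph{independent} if they are isotopic to disjoint domains. Thus a domain is independent of itself exactly when it is an annulus.

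Fix $n\geq2$ and a hyperbolic metric on $P_n$ with geodesic boundary. Every isotopy class of domains then has a canonical representative \cite[Chapter 1]{FM}. For an annulus it is a simple closed geodesic, possibly in $\del P_n$, and we call it a \emph{closed color}. Otherwise it is a subsurface with geodesic boundary, and we call it an \emph{open color}. We write $o$ for the open color $P_n$.

For an open color $s$, let $\del s$ be its set of boundary geodesics, $D_s\subset D^2$ the closed disk bounded by the outer one, and $H_s$ the union of the closed disks bounded by the inner ones. For a closed color $\gamma$, put $\del\gamma=\{\gamma\}$, and let $D_\gamma=H_\gamma$ be the closed disk it bounds. Disjoint curves can be straightened simultaneously, and their geodesics are disjoint or equal. Hence a domain of color $t$ is isotopic into one of color $s$ if and only if $t\subseteq s$. Likewise, $s$ and $t$ are independent if and only if
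\begin{equation}\label{indep}
D_s\cap D_t=\emptyset,\qquad\text{or}\qquad D_s\subset H_t,\qquad\text{or}\qquad D_t\subset H_s .
\end{equation}

\begin{Lem}\label{colors}
Let $u\subseteq t$ be colors.
\begin{enumerate}
\item Each component of $H_t$ lies in $H_u$ or is disjoint from $D_u$.
\item A color independent of $t$ is independent of $u$.
\item If $\gamma\in\del u\setminus\del t$, no color containing $\gamma$ is independent of $t$.
\end{enumerate}
\end{Lem}

\begin{proof}
A component of $H_t$ that meets $u$ has its boundary in $\del u$, and is then a component of $H_u$. Any other lies in one component of $D^2\setminus u$. This proves (i), and (ii) is clear. In (iii), $\gamma$ lies in the interior of $t$, so \eqref{indep} fails for $\gamma$ and $t$. Now apply (ii).
\end{proof}

\subsection{Link spaces}

Let $\LL_k$ be the space of smooth embeddings of $k$ arcs in $J\times D^2$ that agree at their ends, to all orders, with $k$ fixed parallel arcs, and otherwise lie in the interior. Thus our string links are pure, and $\KK=\LL_1$. Following \cite{Budney,BK,BD}, we thicken the strands.

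\begin{Defn}
For a color $s$, let $X_s$ be the space of embeddings
\[
f\colon\R\times H_s\to\R\times D_s
\]
that equal the inclusion outside $\inter J\times H_s$ and map $\inter J\times H_s$ into $\inter J\times D_s$. It has the $C^\infty$--topology.
\end{Defn}

Suppose that $H_s$ has $k$ components. Restricting $f$ to the cores of the tubes and recording their framing numbers gives a homotopy equivalence $X_s\simeq\LL_k\times\Z^k$, as in \cite{Budney,BK}. The \emph{linking matrix} of $f$ has the framing numbers on its diagonal and the linking numbers elsewhere. It is additive under stacking. The subspace $\LLhat_n\subset X_o$ where the framing numbers vanish is homotopy equivalent to $\LL_n$. For a closed color, $X_\gamma$ is Budney's space $EC(1,D^2)$, and the subspace of framing number zero is $\KKhat$. We write $\PPhat\subset\KKhat$ for the prime knots.

\section{Operads}\label{sec2}

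\subsection{Free algebras}

We refer to \cite{Yau} for colored operads. The free algebra over a colored operad $\mathcal{O}$ on a family of spaces $\QQ=(\QQ_s)$ is
\[
\mathcal{O}[\QQ]_s=\coprod_{r\geq0}\Big(\coprod_{t_1,\dots,t_r}\mathcal{O}(t_1,\dots,t_r;s)\times\QQ_{t_1}\times\dots\times\QQ_{t_r}\Big)\Big/\mathfrak{S}_r .
\]
The space $\CC_2(r)$ consists of the $r$--tuples of almost disjoint little cubes. Taking centers gives a homotopy equivalence from it to the configuration space of $r$ points in the plane.

\subsection{The operad $\SCL_n$}

\begin{Defn}\label{operad}
Let $\ult=(t_1,\dots,t_r)$ and $s$ be colors. The space $\SCL_n(\ult;s)$ is empty unless $t_i\subseteq s$ for all $i$. In that case, an element $L$ consists of a little interval $l^i$ for each $i$, and a little interval $h^i_\gamma$ for each $i$ and each $\gamma\in\del t_i$. Writing $L^i_\gamma=l^i\times h^i_\gamma$, we require the following for $i\neq j$.
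\begin{enumerate}
\item If $t_i$ is open, then $h^i_\gamma(-1)=-1$ for its inner curves $\gamma$, and $h^i_\gamma(1)=1$ for its outer curve $\gamma$.
\item If $t_i$ and $t_j$ are not independent, then $l^i$ and $l^j$ are almost disjoint.
\item If $\gamma\in\del t_i\cap\del t_j$, then $L^i_\gamma$ and $L^j_\gamma$ are almost disjoint.
\end{enumerate}
For $L'=(p^j,q^j_\gamma)\in\SCL_n(u_1,\dots,u_m;t_i)$, the composite $L\circ_iL'$ replaces the input $i$ with the $m$ inputs
\[
(l^i\circ p^j,\ h^i_\gamma\circ q^j_\gamma),\qquad\text{where } h^i_\gamma=\id \text{ if }\gamma\notin\del t_i .
\]
Permutations reorder the inputs, and the units consist of identity maps.
\end{Defn}

One should picture disjoint boxes $l^i(J)\times t_i$ in $J\times P_n$, where each geodesic has been thickened to a collar. The interval $h^i_\gamma$ is the part of the collar of $\gamma$ used by the $i^{\text{th}}$ box, with $-1$ on the outer side.

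\begin{Lem}
These data form a colored operad.
\end{Lem}

\begin{proof}
We check that $L\circ_iL'$ satisfies the three conditions. If $u_j$ is open and $\gamma\in\del u_j\cap\del t_i$, then $u_j$ and $t_i$ lie on the same side of $\gamma$, which gives (i). Conditions (ii) and (iii) are clear for two new inputs or two old ones. For a new input $j$ and an old input $a\neq i$, condition (ii) follows from Lemma \ref{colors}(ii). Let $\gamma\in\del u_j\cap\del t_a$. If $\gamma\in\del t_i$, the new cube lies in $L^i_\gamma$, which is almost disjoint from $L^a_\gamma$. Otherwise $l^i$ and $l^a$ are almost disjoint by Lemma \ref{colors}(iii). This gives (iii).

Associativity holds because $\del v\cap\del t\subset\del u$ whenever $v\subseteq u\subseteq t$. The other axioms are immediate.
\end{proof}

On a closed color, $\SCL_n$ restricts to $\CC_2$. On the colors contained in an open color with $k$ holes, it restricts to a copy of $\SCL_k$.

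\begin{Ex}\label{two}
For $n=2$ the colors are $o$ and the three boundary curves, denoted by $\uparrow$, $\downarrow$ and $\updownarrow$ in \cite{BD}. Consider the suboperad in which the three intervals $h^i_\gamma$ of each input of color $o$ have equal lengths. After reflecting the cubes of the outer curve vertically, this is the operad $\SCL$ of \cite{BD}. Shrinking the three lengths to their minimum is a deformation retraction of each space of $\SCL_2$ onto the corresponding space of $\SCL$.

For $n=3$ the colors are $o$, the four boundary curves, the infinitely many other geodesics, and the two pairs of pants bounded by each of the latter.
\end{Ex}

\subsection{The spaces of operations}\label{clusters}

Fix $s$ and colors $t_1,\dots,t_r\subseteq s$. Join $i\neq j$ by an edge when $t_i$ and $t_j$ are not independent. An operation orients each edge from the left interval to the right one. This orientation $\omega$ is acyclic and locally constant. Let $\SCL_n(\ult;s)_\omega$ be the subspace with a given acyclic orientation $\omega$.

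Two indices with the same closed color are not joined, and have the same neighbors. We put them in the same \emph{cluster} if their edges to each neighbor are oriented alike. An index with an open color is a cluster by itself. Two different clusters with the same color are joined by a directed path, of length two for a closed color and one for an open color.

Choose one index in each cluster, and order these indices compatibly with $\omega$. This lists the clusters as $c_1,\dots,c_m$ in such a way that every edge points from an earlier cluster to a later one. Let $s_b$ be the color of $c_b$. Choose $L_0\in\SCL_n(s_1,\dots,s_m;s)$ whose intervals are disjoint and appear in this order.

\begin{Lem}\label{operations}
Composition with $L_0$ gives a weak homotopy equivalence
\[
\prod_{s_b\text{ closed}}\CC_2(|c_b|)\longrightarrow\SCL_n(\ult;s)_\omega ,
\]
which is equivariant for the permutations within the clusters.
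\end{Lem}

\begin{proof}
Equivariance is clear. Let $x_i$ be the midpoint of $l^i$ and, for $t_i$ closed, let $y_i$ be the midpoint of $h^i_{t_i}$. These numbers define a point of the space $\Conf_\omega$ of tuples in $\inter J$ such that $x_i<x_j$ for each edge $i\to j$, and $(x_i,y_i)\neq(x_j,y_j)$ for distinct $i,j$ in one cluster.

Given the midpoints, an operation is determined by the lengths of its intervals, and these may be decreased freely. Over a compact subset of $\Conf_\omega$, all sufficiently small lengths are allowed. Indeed, two open colors with a common boundary curve either are not independent, or lie on opposite sides of the curve and use opposite ends of its collar. Hence the map to $\Conf_\omega$ is a weak equivalence.

Identify $\inter J$ with $\R$. Let $\Conf'\subset\Conf_\omega$ be the subspace where the $x$--coordinates of each cluster are less than those of the next. For $\tau\geq0$, add $b\tau$ to the $x$--coordinates of $c_b$. This flow preserves both spaces and eventually moves any compact set into $\Conf'$. So the inclusion of $\Conf'$ is a weak equivalence. Forgetting the horizontal position of each cluster identifies $\Conf'$, up to homotopy, with the product of the planar configuration spaces of the closed clusters. The map in the statement lands in $\Conf'$, and under this identification it is the product of the center maps.
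\end{proof}

\section{Operadic actions}\label{sec3}

\subsection{The formula}

Fix $L\in\SCL_n(\ult;s)$ and $f_i\in X_{t_i}$, and let $I_i$ be the interior of $l^i(J)$. Define a self-map $g_i$ of the set $\R\times D^2$ by
\[
g_i=(l^i\times\id)\circ f_i\circ(l^i\times\id)^{-1}\ \text{ on }\R\times H_{t_i},\qquad g_i=\id\ \text{ elsewhere}.
\]
In general $g_i$ is neither injective nor continuous. It is the identity outside $I_i\times D_{t_i}$ and maps this set into itself.

For $i\neq j$, write $i\succ j$ if $I_i$ meets $I_j$, if $D_{t_j}\subset H_{t_i}$, and if, in the case where $t_i=t_j=\gamma$ is closed, $L^i_\gamma$ is lower than $L^j_\gamma$. Definition \ref{operad} and \eqref{indep} give two properties.
\begin{enumerate}[label=(\alph*)]
\item If $I_i\times D_{t_i}$ meets $I_j\times D_{t_j}$, exactly one of $i\succ j$ and $j\succ i$ holds.
\item If $I_i$ meets $I_j$ and $\gamma\in\del t_i\cap\del t_j$, then $i\succ j$ if and only if $L^i_\gamma$ is lower than $L^j_\gamma$.
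\end{enumerate}
The relation $\succ$ has no cycle. Along a cycle, the inclusions of disks would force all the colors to be one closed color, and the cubes would rise strictly. Hence there is an \emph{admissible} listing $\sigma(1),\dots,\sigma(r)$ of the inputs, in which $i$ precedes $j$ whenever $i\succ j$. We set
\begin{equation}\label{mu}
\mu(L;f_1,\dots,f_r)=g_{\sigma(1)}\circ\dots\circ g_{\sigma(r)}\big|_{\R\times H_s}.
\end{equation}

\begin{Lem}\label{welldefined}
Formula \eqref{mu} does not depend on $\sigma$, and defines a continuous map with values in $X_s$.
\end{Lem}

\begin{proof}
Two admissible listings differ by exchanges of adjacent unrelated inputs. By (a), the corresponding maps have disjoint supports, so they commute.

Let $R_i$ be the union of $H_{t_i}$ with those components of $H_s$ and those disks $D_{t_j}$ that are disjoint from $D_{t_i}$. It is compact and depends only on the colors. Put
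\[
Y_i=(I_i\times R_i)\cup\big((\R\setminus I_i)\times D^2\big).
\]
We claim that in \eqref{mu} the map $g_i$ is only applied to points of $Y_i$. Consider a point to which it is applied, with first coordinate in $I_i$. If the point has not yet been moved, it lies in $\R\times H_s$ and Lemma \ref{colors}(i) applies. Otherwise it lies in $I_j\times D_{t_j}$ for some $j$ listed after $i$. By (a), either $D_{t_j}$ misses $D_{t_i}$, or $i\succ j$ and $D_{t_j}\subset H_{t_i}$. This proves the claim.

The map $g_i$ is injective on $Y_i$, since it embeds $I_i\times H_{t_i}$ in $I_i\times D_{t_i}$ and fixes the rest of $Y_i$, which is disjoint from $I_i\times D_{t_i}$. Fix a continuous linear operator \cite{Seeley} extending smooth functions on $H_{t_i}$ to smooth functions on $\R^2$ that vanish near $R_i\setminus H_{t_i}$. Apply it to $g_i-\id$ on each slice $\{x\}\times H_{t_i}$, and add back the identity. This gives a smooth self-map of $\R^3$ that agrees with $g_i$ on $Y_i$, has invertible differential there, and depends continuously on $l^i$ and $f_i$.

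Thus \eqref{mu} is an injective immersion. It is the inclusion outside $\inter J\times H_s$, and each $g_i$ preserves $\inter J\times D_s$. So it lies in $X_s$. It depends continuously on the data on the set where a given $\sigma$ is admissible. These sets are closed, because $i\succ j$ is an open condition, and they form a finite cover.
\end{proof}

\subsection{The action of $\SCL_n$ on framed string links}

\begin{Thm}\label{action}
The maps $\mu$ make $X=(X_s)$ an $\SCL_n$--algebra.
\end{Thm}

\begin{proof}
Units and permutations are clearly respected. Let $L'$ be an operation with input colors $u_j$ and output color $t_i$. In an admissible listing for $L$, replace $i$ with an admissible listing for $L'$. We claim that the result is admissible for $L\circ_iL'$.

The relation $\succ$ is unchanged among the new inputs and among the old ones. Suppose that a new input $j$ is related to an old input $a\neq i$. By (a), $i$ is related to $a$ in $L$. We must exclude that the two relations have opposite directions. If $j\succ a\succ i$, then
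\[
D_{t_i}\subset H_{t_a}\subset D_{t_a}\subset H_{u_j}\subset D_{u_j}\subset D_{t_i}.
\]
If $i\succ a\succ j$, then $D_{u_j}\subset H_{t_a}\subset D_{t_a}\subset H_{t_i}$, while $u_j\subseteq t_i$. In both cases $u_j=t_a$ is a closed color $\gamma\in\del t_i$. The new cube then lies in $L^i_\gamma$, so both are on the same side of $L^a_\gamma$. This contradicts (b) and proves the claim.

Let $f_i\in X_{t_i}$ be the value of $\mu(L';-)$ on the new arguments. On $Y_i$, the composite of the maps attached to the new inputs equals the map $g_i$ built from $f_i$. They agree on $I_i\times H_{t_i}$ by \eqref{mu}, and both fix the rest of $Y_i$. Since $g_i$ is only applied to points of $Y_i$, we get $\mu(L\circ_iL')=\mu(L)\circ_i\mu(L')$.
\end{proof}

On a closed color, $\mu$ is Budney's action. For $n=2$ one may list first the inputs colored by the outer curve, then those of color $o$, then the others. So $\mu$ restricts on $\SCL$ to the formula of \cite{BD}.

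\section{Freeness results}\label{sec4}

We first work with complements of string links. We study the atoms, then the monoid of isotopy classes, then the diffeomorphism groups. The last two subsections return to embedding spaces.

\subsection{Notions of $3$--dimensional topology}

Let $P$ be a punctured disk with $k$ holes. A \emph{cylinder} over $P$ is a compact oriented $3$--manifold $M$, with an oriented identification $\del M=\del(J\times P)$, that becomes a ball when the $k$ missing tubes are glued in. In other words, it is the complement of a framed $k$--string link. Its \emph{ends} are $\del_\pm M=\{\pm1\}\times P$, and its \emph{vertical annuli} are the components of $J\times\del P$. A cylinder lies in $S^3$ and has connected boundary, so it is irreducible. Its first homology is free on the $k$ meridians.

Cylinders up to diffeomorphism relative to the boundary form a monoid $\MM(P)$, where $MM'$ is obtained by gluing $\del_+M$ to $\del_-M'$. Since $\Diff(D^3,\del D^3)$ is contractible \cite{Smale}, this is the monoid of isotopy classes of framed string links. For a domain $\Sigma\subset P$, replacing $J\times\Sigma\subset J\times P$ with a cylinder over $\Sigma$ defines a homomorphism
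\[
\Sigma_*\colon\MM(\Sigma)\to\MM(P).
\]
It does not change when $\Sigma$ is moved by an isotopy.

A \emph{level surface} of $M$ is a properly embedded connected planar surface bounded by one core circle of each vertical annulus. It extends to a disk in the ball that meets each strand once. By Alexander's theorem it cuts $M$ into two cylinders. So parametrized level surfaces correspond to factorizations $M=M_-M_+$. The homology class of a curve on a level surface is, up to sign, the sum of the meridians in its type. Hence level surfaces are incompressible, and \emph{a curve lying on two level surfaces has the same type in both}.

A \emph{cap} over a domain $\Sigma\subset\del_-M$ is a properly embedded connected planar surface $E$ with $\del E=\del\Sigma$. The surface $(\del_-M\setminus\Sigma)\cup E$, pushed inwards, is a level surface containing $E$ as a domain. So $E$ cuts $M$ into a cylinder $N$ over $\Sigma$, its \emph{block}, and a cylinder $M'$ over $P$, its \emph{remainder}, and
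\[
M=\Sigma_*(N)\,M'.
\]
Every factorization of this form comes from a cap. Changing the parametrization of $E$ replaces $(N,M')$ with $(N\beta,\Sigma_*(\beta)^{-1}M')$ for a unit $\beta$. Caps on $\del_+M$ are defined in the same way.

\begin{Lem}\label{basic}
\leavevmode
\begin{enumerate}
\item The units of $\MM(P)$ are the product cylinders. They form the mapping class group $\Mod(P)\cong PB_k\times\Z^k$ of $P$ relative to $\del P$. Every factor of a unit is a unit.
\item The factorizations of a given cylinder into nonunits have bounded length.
\item If $M\beta=M$ for a unit $\beta$, then $\beta=1$.
\item The map $\Sigma_*$ has a left inverse homomorphism $\rho_\Sigma$. In particular, it is injective and sends nonunits to nonunits.
\item Cylinders coming from independent domains commute. Conjugation by a unit transports the pair $(\Sigma,N)$ in $\Sigma_*(N)$ along the corresponding diffeomorphism of $P$. Twists about the boundary curves of $P$ are central.
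\end{enumerate}
\end{Lem}

\begin{proof}
Part (i) is proved in \cite{Krebes} and \cite[Section 2]{BBK}.

For $k=1$, part (ii) follows from Schubert's theorem. For $k\geq2$, a factorization gives disjoint level surfaces, no two of them parallel by (i). In a compact $3$--manifold, a family of disjoint nonparallel incompressible surfaces of bounded first Betti number, other than boundary-parallel disks and annuli, has bounded size \cite{FF}. This is also the argument of \cite{Tarkaev}.

In (iii), $\beta$ has framing numbers zero by additivity. The Artin action of pure braids on each nilpotent quotient of the free group extends to a homomorphism defined on all string links \cite{HL}. So $\beta$ acts trivially on these quotients. Free groups are residually nilpotent and the Artin action is faithful, so $\beta=1$.

For (iv), keep one strand in each hole of $\Sigma$ and erase all the others. The punctured disk that remains is $\Sigma$ with a collar attached, and this defines $\rho_\Sigma$.

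The first two assertions of (v) follow from the definitions. For the third, every cylinder comes from a domain disjoint from a collar of $\del P$.
\end{proof}

A \emph{column} over a domain $\Sigma\subset\del_-M$ is an embedded copy of $J\times\Sigma$ in $M$ with $\{-1\}\times\Sigma=\Sigma$. It \emph{ends on} a surface $G$ if it meets $G$ exactly in $\{1\}\times\Sigma$, and is otherwise interior to $M$.

\begin{Lem}\label{column}
If a column over $\Sigma$ ends on $\del_+M$, then
\[
M=\prod_\Theta\Theta_*(M_\Theta)\cdot\beta,
\]
where $\beta$ is a unit and $\Theta$ runs over the components of $P\setminus\Sigma$, shrunk to domains.
\end{Lem}

\begin{proof}
Corresponding oriented boundary curves at the two ends of the column are homologous, so they have the same types. Hence the identification of the two ends extends to a diffeomorphism of $P$ fixing $\del P$. After multiplying $M$ by a unit, the column therefore joins $\Sigma\subset\del_-M$ to $\Sigma\subset\del_+M$ by the identity. Each annulus of $J\times\del\Sigma$, together with two disks in the boundary of the ball, is a sphere and bounds a ball. So the pieces outside the column are cylinders over the surfaces $\Theta$.
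\end{proof}

We shall use the following two theorems.

\begin{Thm}[Hatcher {\cite[Theorems 1 and 2]{HatcherInc}}]\label{hatcher}
Let $W$ be a compact connected orientable irreducible $3$--manifold with nonempty boundary. Let $F\neq S^2$ be a connected orientable properly embedded surface that injects on $\pi_1$.
\begin{enumerate}
\item If $\del F\neq\emptyset$, the component of $F$ in the space of embeddings fixed on $\del F$ is weakly contractible.
\item If $F$ is closed, the space of submanifolds isotopic to $F$ is weakly contractible.
\item The components of $\Diff(W,\del W)$ are weakly contractible.
\end{enumerate}
\end{Thm}

\begin{Thm}[Hatcher and McCullough {\cite[Lemma 3.1 and Main Theorem]{HM}}]\label{hm}
Let $W$ be as above.
\begin{enumerate}
\item Write $\del W=T\cup A\cup B$, where $T$ is the union of the torus components, $A$ is a union of disjoint annuli, and $B\neq\emptyset$ is the closure of the rest. Suppose that $T$, $A$ and $B$ are incompressible and that each component of $B$ has negative Euler characteristic. Suppose that every $\pi_1$--injective map of a torus is homotopic into $T$, and that every $\pi_1$--injective map of an annulus with boundary in $B$ is homotopic, as a map of pairs, into $A$ or $B$. Then $W\setminus(A\cup T)$ has a finite volume hyperbolic metric with geodesic boundary, and every diffeomorphism of $(W,A)$ is isotopic, preserving $A$, to an isometry.
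\item If $R$ is a nonempty union of components of $\del W$ containing all the compressible ones, then $\Diff(W,R)$ has weakly contractible components.
\end{enumerate}
\end{Thm}

\subsection{Atoms}

\begin{Defn}
A cylinder is \emph{prime} if it is neither a unit nor a product of two nonunits. It is an \emph{atom} if it is prime and is not of the form $\Sigma_*(N')\beta$, with $\Sigma$ a proper domain and $\beta$ a unit.
\end{Defn}

The atoms over an annulus are the framed prime knots. By Lemma \ref{basic}(v), multiplying an atom by a unit on either side gives an atom.

\begin{Lem}\label{atoms}
\leavevmode
\begin{enumerate}
\item Every cylinder is a product of cylinders $\Sigma_*(N)$, with each $N$ an atom, followed by a unit.
\item If a cap on either end of an atom has a nonunit block, then its domain is not proper and its remainder is a unit.
\item Let $N$ be an atom over $P$, with $k(P)\geq2$. If a column over $\Sigma$ ends on $\del_+N$, then $\Sigma$ is an annulus and the column is parallel to a vertical annulus.
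\end{enumerate}
\end{Lem}

\begin{proof}
By Lemma \ref{basic}(ii), a nonunit is a product of primes. Write a prime as $\Sigma_*(N)\beta$ with $k(\Sigma)$ minimal. Then $N$ is prime by Lemma \ref{basic}(iv), and it is an atom by minimality. Moving the units to the right gives (i).

In (ii), the block gives a nonunit factor, so the remainder is a unit. The domain is then not proper, by the definition of an atom.

For (iii), apply Lemma \ref{column}. The factors commute, and some $N_\Theta$ is a nonunit. By (ii), $\Theta$ is not proper and the other factors are units. So $\Sigma$ lies in a collar of $\del P$, and the piece between the column and the corresponding vertical annulus is a product.
\end{proof}

Let $N$ be an atom over $P$ with $k=k(P)\geq2$. The JSJ tori of $N$ are unique up to isotopy, and cut it into atoroidal and Seifert-fibered pieces \cite[Theorem 1.9]{Hatcher3M}. Let $N_0$ be the piece containing $\del N$. Since $\del N$ has genus $k\geq 2$, this piece is atoroidal. Its other boundary components are incompressible tori $T_1,\dots,T_p$. Since $N\subset S^3$ has connected boundary, they bound disjoint submanifolds $C_1,\dots,C_p\subset N$. Each $C_j$ is the complement of a nontrivial knot, and we call these knots the \emph{outermost companions} of $N$.

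\begin{Prop}\label{rigid}
In this situation the following hold.
\begin{enumerate}
\item If $\alpha N=N\beta$ for units $\alpha$ and $\beta$, then $\alpha$ is a product of boundary twists.
\item Extension by the identity is an isomorphism $\prod_j\Gamma(C_j)\to\Gamma(N)$.
\end{enumerate}
\end{Prop}

\begin{proof}
We first show that Theorem \ref{hm}(i) applies to $N_0$, with $A$ the union of the vertical annuli and $B=\del_-N\cup\del_+N$. Let $F\subset N_0$ be an embedded incompressible annulus with boundary in $B$. Its two boundary curves have the same type. If they lie on the same end, then $F$ is a cap over an annulus, and it is parallel into $B$ by Lemma \ref{atoms}(ii). Otherwise a neighborhood of $F$ is a column, and $F$ is parallel to a component of $A$ by Lemma \ref{atoms}(iii). The regions of parallelism are solid tori, so they contain no $T_j$ and lie in $N_0$.

By Jaco and Shalen \cite{JS}, every essential map of an annulus or torus into $(N_0,B)$ is homotopic into a characteristic Seifert pair, whose frontier consists of essential embedded annuli and tori. We have just seen that these are all parallel to components of $A\cup T$. So the characteristic pair lies in a collar of $A\cup T$, unless $(N_0,B)$ is itself a Seifert pair. As $B$ consists of two surfaces of negative Euler characteristic, the latter would make $N$ a product. The hypotheses of Theorem \ref{hm}(i) follow.

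Now let $g$ be an orientation-preserving diffeomorphism of $N_0$ that preserves $\del_-N$ and each vertical annulus. It is isotopic, preserving $A$, to an isometry. This isometry acts on $\del_-N$, a sphere with $k+1\geq3$ cusps, as a M\"obius transformation fixing every cusp. So it is the identity on $\del_-N$, hence on $N_0$. Thus \emph{$g$ is isotopic to the identity, preserving $A$}.

In (i), the equality is realized by a diffeomorphism of $N$ that fixes $A$ and restricts to $\alpha^{\pm1}$ on $\del_-N$. After an isotopy relative to $\del N$, it preserves $N_0$. Hence $\alpha$ is isotopic to the identity when $\del P$ is allowed to move, which means that it is a product of boundary twists.

For (ii), let $\mathcal{G}\subset\Diff(N,\del N)$ be the stabilizer of $N_0$. By the uniqueness of the JSJ tori, the quotient by $\mathcal{G}$ is the space of submanifolds isotopic to $\bigcup_j T_j$. It is weakly contractible by Theorem \ref{hatcher}(ii), applied to one torus at a time. So $\pi_0\mathcal{G}=\Gamma(N)$. Restriction gives a fibration
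\[
\prod_j\Diff(C_j,\del C_j)\longrightarrow\mathcal{G}\longrightarrow\Diff(N_0,\del N).
\]
Every element of the base is isotopic to the identity in $\Diff(N_0)$. The isotopy can be taken relative to $\del N$, because the identity component of $\Diff(\del N)$ is contractible \cite{EE}. So the base is connected. It is weakly contractible by Theorem \ref{hm}(ii), and (ii) follows.
\end{proof}

We can now select the generators. For each $k\geq1$, choose one atom with zero linking matrix in each double coset of atoms under $\Mod(P_k)$. This is possible because every symmetric integer matrix is the linking matrix of a unit. Let $\AAA_k$ be the set of all conjugates of the chosen atoms by units.

\begin{Lem}\label{normal}
Every atom over $P_k$ is uniquely of the form $N\beta$, with $N\in\AAA_k$ and $\beta$ a unit.
\end{Lem}

\begin{proof}
Existence follows from $\alpha N\beta=(\alpha N\alpha^{-1})(\alpha\beta)$. Suppose that $N$ and $N\beta$ both lie in $\AAA_k$. They are in the same double coset, so $N\beta=\alpha N\alpha^{-1}$ for a unit $\alpha$. This unit is a product of boundary twists, by Proposition \ref{rigid}(i) if $k\geq2$ and trivially if $k=1$. So it is central, $N\beta=N$, and $\beta=1$ by Lemma \ref{basic}(iii).
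\end{proof}

For a domain $\Sigma$ with $k$ holes, choose an orientation-preserving diffeomorphism $P_k\to\Sigma$ that respects the outer boundary and the numbering of the holes. It carries $\AAA_k$ to a set $\AAA(\Sigma)$. Since $\AAA_k$ is invariant under conjugation, $\AAA(\Sigma)$ does not depend on the diffeomorphism.

\begin{Defn}
A \emph{letter} of $\MM(P)$ is an element $\Sigma_*(N)$ with $N\in\AAA(\Sigma)$. We write $\TT(P)$ for the submonoid generated by the letters.
\end{Defn}

Letters have zero linking matrix. Mapping classes preserve the types of curves, so conjugation by a unit permutes the letters. If $\Sigma\subset\Omega\subset P$, the numberings of the holes of $\Sigma$ induced by $\Omega$ and by $P$ agree. Hence $\Omega_*$ sends letters to letters.

\subsection{The monoid of string links}

\begin{Thm}\label{monoid}
For every punctured disk $P$, we have $\MM(P)=\TT(P)\rtimes\Mod(P)$. A letter determines its domain up to isotopy. The monoid $\TT(P)$ is presented by the letters and the relations $xy=yx$, for letters $x,y$ with independent domains.
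\end{Thm}

We prepare the proof with four lemmas. The first contains the main cut-and-paste argument.

\begin{Lem}\label{position}
Let $E$ be a cap over $\Sigma\subset\del_-M$ whose block $N$ is an atom. Let $G$ be a level surface, or a cap on either end, with $\del G\cap\Sigma=\emptyset$. After an isotopy of $E$ relative to its boundary, either $G\cap N=\emptyset$ or a column over $\Sigma$ ends on $G$.
\end{Lem}

\begin{proof}
Make $E$ transverse to $G$, with as few circles of intersection as possible. A circle that is inessential in one surface is null-homologous, hence inessential in the other. Such circles could be removed by the innermost disk argument, since $M$ is irreducible. So all the circles are essential.

Let $G'$ be a component of $G\cap N$. It misses $\del G$, so it is a domain in a level surface containing $G$. The type of its outer curve is the disjoint union of the types of its inner curves. These curves also lie on $E$, with the same types. They therefore bound a domain $E'$ in the level surface defined by $E$. Every component of the complement of $E$ in that level surface meets its boundary, so $E'\subset E$. Thus $G'$ is a cap on the end $E$ of $N$. Let $N'$ be its block.

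If $N'$ were a product, pushing $E'$ across $N'$ and slightly beyond $G'$ would reduce the number of circles. So $N'$ is a nonunit. By Lemma \ref{atoms}(ii), $E\setminus E'$ is a collar of $\del E$, and the remainder $W$ of $G'$ in $N$ is a product.

If $G\cap N\neq\emptyset$, choose $G'$ with $N'$ maximal for inclusion. Then $W$ contains no other component of $G\cap N$. Indeed, the block of such a component would either contain $N'$ or be a nonunit block in the product $W$. Hence $W$ is a column over $\Sigma$ ending on $G$.
\end{proof}

\begin{Lem}\label{support}
Let $N$ be an atom. If $\Sigma_*(N)$ is a left factor of $\Omega_*(Z)$, then $\Sigma$ is isotopic into $\Omega$. If $Z$ is also an atom, then $\Sigma$ and $\Omega$ are isotopic.
\end{Lem}

\begin{proof}
The cylinder $\Omega_*(Z)$ has a cap $G$ on its end $\del_+$, with block $Z$ and remainder $J\times P$, in which $G=\{1\}\times\Omega$. Apply Lemma \ref{position}. The block $N$ cannot miss $G$, since it would then be a nonunit block in $J\times P$. So there is a column in $J\times P$ from $\Sigma$ to a domain of $\{1\}\times\Omega$. Projecting to $P$ shows that these two domains have homotopic boundary curves, so they are isotopic.

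For the second assertion, assume $\Sigma\subset\Omega$ and apply $\rho_\Omega$. This shows that $\Sigma_*(N)$ is a left factor of $Z$ in $\MM(\Omega)$. By Lemma \ref{atoms}(ii), $\Sigma$ is not proper in $\Omega$.
\end{proof}

\begin{Lem}\label{exchange}
Let $x=\Sigma_*(N)$ and $y=\Omega_*(Z)$, where $N$ and $Z$ are atoms and $\Sigma$ is not isotopic to $\Omega$. If $xM_1=yM_2$, then $\Sigma$ and $\Omega$ are independent, and $M_1=yM_3$ and $M_2=xM_3$ for some $M_3$.
\end{Lem}

\begin{proof}
Apply Lemma \ref{position} to the cap with block $N$ and the level surface between $y$ and $M_2$. If $N$ missed this surface, $x$ would be a left factor of $y$, contradicting Lemma \ref{support}. So $y$ contains a column over $\Sigma$ that ends on $\del_+y$. By Lemma \ref{column}, $y=\prod_\Theta\Theta_*(Y_\Theta)\cdot\beta$ with commuting factors, and some $Y_\Theta$ is a nonunit. By Lemma \ref{atoms}(i), $y$ has a left factor $\Sigma'_*(N')$ with $N'$ an atom and $\Sigma'\subset\Theta$. By Lemma \ref{support}, $\Omega$ is isotopic to $\Sigma'$, which is disjoint from $\Sigma$.

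We may now take $\Sigma$ and $\Omega$ disjoint and, by symmetry, assume $k(\Sigma)\geq k(\Omega)$. Apply Lemma \ref{position} again, with $G$ the cap whose block is $Z$. Suppose that a column over $\Sigma$ ends on $G$. Its end is a domain of $G$ with $k(\Sigma)$ holes, so it is not proper in $G$. Then $k(\Sigma)=k(\Omega)$, and the outer curves of $\Sigma$ and $\Omega$ have the same type. Since the domains are disjoint, one lies in a hole of the other, and this hole has the type of the outer curve. So both domains are annuli and they are isotopic, a contradiction.

Therefore $N$ misses $G$, and the two blocks are disjoint. Removing both of them leaves the required $M_3$.
\end{proof}

A cap over $\Sigma$ is \emph{tight} in either of two cases:
\begin{itemize}
\item $\Sigma$ is not an annulus and the block is an atom;
\item $\Sigma$ is an annulus and the remainder has no left factor $\Sigma_*(K)$ with $K$ a nonunit.
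\end{itemize}

\begin{Lem}\label{tight}
Two tight caps over the same domain of $\del_-M$ are isotopic relative to their boundary.
\end{Lem}

\begin{proof}
Call them $E$ and $E_1$, with blocks $N$ and $N_1$. Push $\del E$ slightly into the interior of the domain $\Sigma$. It suffices to isotope $E$ into $N_1$ so that the region between $E$ and $E_1$ is a product.

Suppose that $\Sigma$ is not an annulus, and apply Lemma \ref{position} with $G=E_1$. A column ending on $E_1$ would lie in the atom $N_1$, contradicting Lemma \ref{atoms}(iii). So $N\subset N_1$, and the region between the caps is a product by Lemma \ref{atoms}(ii).

Suppose that $\Sigma$ is an annulus, and minimize the number of circles in $E\cap E_1$. They are all essential, as before. Both boundary curves of $E$ lie in $N_1$. So if $E$ meets $E_1$, it contains an annulus outside $N_1$ with both boundary curves on $E_1$. This annulus is a cap in the remainder of $E_1$, over a domain isotopic to $\Sigma$. Its block is a product because $E_1$ is tight, and pushing across it reduces the intersection. Hence $E\cap E_1=\emptyset$ and $N\subset N_1$. Now $E_1$ is a cap in the remainder of $E$, over a domain isotopic to $\Sigma$. Its block is a product because $E$ is tight.
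\end{proof}

\begin{proof}[Proof of Theorem \ref{monoid}]
A letter determines its domain by Lemma \ref{support}. Let $\TT$ be the monoid with the stated presentation. Lemma \ref{basic}(v) gives a homomorphism $\TT\rtimes\Mod(P)\to\MM(P)$. It is onto by Lemmas \ref{atoms}(i) and \ref{normal}.

\begin{Claim}
Let $x,y$ be letters with $xM=yM'$. If $x=y$, then $M=M'$. If $x\neq y$, their domains are independent and $x$ is a left factor of $M'$.
\end{Claim}

If the domains are not isotopic, this is Lemma \ref{exchange}. Otherwise write $x=\Sigma_*(N)$ and $y=\Sigma_*(N')$ with $N,N'\in\AAA(\Sigma)$.

Suppose that $\Sigma$ is not an annulus. The two factorizations come from tight caps. By Lemma \ref{tight}, $N'=N\beta$ and $M'=\Sigma_*(\beta)^{-1}M$ for a unit $\beta$. Lemma \ref{normal} gives $\beta=1$, so $x=y$ and $M=M'$.

Suppose that $\Sigma$ is an annulus, so that it is independent of itself. By Lemma \ref{basic}(ii), we can write $M=\Sigma_*(K)M_1$ and $M'=\Sigma_*(K')M_1'$, where $K$ and $K'$ have framing number zero and the caps with blocks $NK$ and $N'K'$ are tight. By Lemma \ref{tight}, $N'K'=NK\beta$ and $M_1'=\Sigma_*(\beta)^{-1}M_1$ for a unit $\beta$. Comparing framing numbers gives $\beta=1$. Now use Schubert's theorem. If $N=N'$, then $K=K'$ and $M=M'$. If $N\neq N'$, then $N$ divides $K'$. This proves the claim.

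A letter is not a factor of a unit. So the claim and induction on $r$ give the following, for letters $x,y_1,\dots,y_r$ and a unit $\alpha$:
\begin{equation}\label{divisor}
\parbox{0.82\textwidth}{if $x$ is a left factor of $y_1\cdots y_r\alpha$, then $x=y_j$ for some $j$ such that the domains of $y_1,\dots,y_{j-1}$ are independent of that of $x$.}
\end{equation}
Suppose that $w\alpha=w'\alpha'$ in $\MM(P)$, with $w,w'\in\TT$ and $\alpha,\alpha'$ units. If $w$ is empty, so is $w'$, and $\alpha=\alpha'$. If $w=xw_1$, then $w'=xw_1'$ in $\TT$ by \eqref{divisor}, and $w_1\alpha=w_1'\alpha'$ by the claim. Induction on the length of $w$ proves injectivity.
\end{proof}

\begin{Cor}\label{cancel}
With $\TT_n=\TT(P_n)$, we have $\pi_0\LL_n=\TT_n\rtimes PB_n$. This monoid embeds in a group. In particular it is cancellative, and so is the monoid of all $n$--string links, pure or not.
\end{Cor}

\begin{proof}
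Restrict Theorem \ref{monoid} to framing numbers zero. The monoid $\TT_n$ embeds in the right-angled Artin group with the same presentation \cite{Paris}. The action of $PB_n$ on the letters extends to that group, so $\pi_0\LL_n$ embeds in the semidirect product. An equation $MM'=MM''$ between links that are not pure reduces to the pure case on multiplying by braids on the left and right. The same holds for $M'M=M''M$.
\end{proof}

\subsection{Diffeomorphism groups}

A product $M=(\Sigma_1)_*(N_1)\cdots(\Sigma_m)_*(N_m)$ is \emph{reduced} if it satisfies three conditions:
\begin{itemize}
\item $N_b\in\AAA(\Sigma_b)$ when $\Sigma_b$ is not an annulus;
\item $N_b$ is a nontrivial knot of framing number zero when $\Sigma_b$ is an annulus;
\item between any two factors over isotopic annuli there is a factor whose domain is not independent of them.
\end{itemize}

\begin{Prop}\label{split}
For a reduced product, extension by the identity is an isomorphism $\prod_b\Gamma(N_b)\to\Gamma(M)$.
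\end{Prop}

\begin{proof}
We use induction on $m$. For $m=0$, $M$ is a handlebody, and $\Gamma(M)=1$ as one sees by cutting along disks. For $m\geq1$, let $E$ be the cap with block $N_1$ and remainder $M'=(\Sigma_2)_*(N_2)\cdots(\Sigma_m)_*(N_m)$. The product $M'$ is reduced.

The cap $E$ is tight. This is clear unless $\Sigma_1$ is an annulus. In that case, a nonunit left factor of $M'$ over $\Sigma_1$ would give a letter over $\Sigma_1$ as a left factor. By \eqref{divisor}, this contradicts the third condition above.

Let $g\in\Diff(M,\del M)$. Then $g(E)$ is also a tight cap over $\Sigma_1$. By Lemma \ref{tight}, we may assume after an isotopy that $g(E)=E$. Let $\beta$ be the mapping class of $g|_E$. The restriction of $g$ to $N_1$ shows that $N_1\beta=N_1$, so $\beta=1$ by Lemma \ref{basic}(iii). After a further isotopy, $g$ fixes $E$ pointwise. Hence $\Gamma(N_1)\times\Gamma(M')\to\Gamma(M)$ is onto.

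Restricting diffeomorphisms to $E$ is a fibration whose fiber is homotopy equivalent to $\Diff(N_1,\del N_1)\times\Diff(M',\del M')$. The base is simply connected by Theorem \ref{hatcher}(i), so the map is also injective. We conclude by induction.
\end{proof}

We now relate cylinders to embeddings. For a color $s$, enlarge $D_s$ slightly to $D_s^+$ and shrink $H_s$ slightly to $H_s^-$. This thickens $s$ to a punctured disk $s^+$. For $f\in X_s$, put
\[
C_f=(J\times D_s^+)\setminus f(J\times\inter H_s^-).
\]
It is a cylinder over $s^+$, and $f\mapsto C_f$ identifies $\pi_0X_s$ with $\MM(s^+)$. When considering an operation, we thicken the input colors by less than the output color, so that they become domains of $s^+$.

\begin{Prop}\label{bdiff}
The component $(X_s)_f$ is aspherical with fundamental group $\Gamma(C_f)$. Suppose that the intervals of $L\in\SCL_n(\ult;s)$ are disjoint and in increasing order, and put $f=\mu(L;f_1,\dots,f_r)$. Then
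\[
C_f=(t_1^+)_*(C_{f_1})\cdots(t_r^+)_*(C_{f_r}),
\]
and the map $\prod_i\Gamma(C_{f_i})\to\Gamma(C_f)$ induced by $\mu(L;-)$ on $\pi_1$ is extension by the identity.
\end{Prop}

\begin{proof}
The first assertion is standard, see \cite{Budney} and \cite[Proposition 4.8]{BD}. Restricting embeddings to the thinner tubes, and allowing them to take values in $J\times \inter D_s^+$, does not change the homotopy type of $X_s$. The diffeomorphisms of the ball $J\times D_s^+$ fixing its boundary form a contractible group \cite{Smale}. This group fibers over the component of $f$, with fiber $\Diff(C_f,\del C_f)$ up to homotopy. Theorem \ref{hatcher}(iii) then gives asphericity. Explicitly, a loop $f_\tau$ extends to an ambient isotopy $\phi_\tau$ with $\phi_\tau\circ f=f_\tau$, and it corresponds to $\phi_1|_{C_f}$.

When the intervals are disjoint, \eqref{mu} replaces each box $l^i(J)\times t_i^+$ of $J\times s^+$ with a rescaled copy of $C_{f_i}$. This gives the formula for $C_f$. Given loops based at the $f_i$, the rescaled ambient isotopies have disjoint supports $l^i(J)\times D_{t_i}^+$. Together they form an ambient isotopy for the image loop. At time $1$ it is the identity on $C_f$ outside the copies of the $C_{f_i}$, which proves the last assertion.
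\end{proof}

\subsection{String links form a free $\SCL_n$--algebra}

Let $\QQ_s\subset X_s$ be the union of the components lying in $\AAA(s^+)$, and let $X^0_s\subset X_s$ be the union of those lying in $\TT(s^+)$. For a closed color these spaces are $\PPhat$ and $\KKhat$. By Lemma \ref{operations}, every operation can be joined by a path to one with disjoint intervals. Since letters map to letters, Proposition \ref{bdiff} shows that $X^0$ is a subalgebra of $X$.

\begin{Thm}\label{free}
For every $n\geq2$, the morphism of $\SCL_n$--algebras
\[
\mu\colon\SCL_n[\QQ]\longrightarrow X^0
\]
is a homotopy equivalence in every color. Stacking with pure braids gives a homotopy equivalence $\SCL_n[\QQ]_o\times PB_n\to\LLhat_n$.
\end{Thm}

We use the case of knots as an input.

\begin{Thm}[Budney {\cite[Theorem 11]{Budney}}]\label{budney}
The structure map $\CC_2[\PPhat]\to\KKhat$ is a homotopy equivalence.
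\end{Thm}

\begin{proof}[Proof of Theorem \ref{free}]
Fix a color $s$. The letters of $\MM(s^+)$ correspond to the pairs formed by a color $t\subseteq s$ and a component of $\QQ_t$. By Lemma \ref{operations}, each space $\SCL_n(\ult;s)_\omega$ is nonempty and path connected. So a component of $\SCL_n[\QQ]_s$ is a tuple of letters $(x_1,\dots,x_r)$ with an acyclic orientation $\omega$, up to renumbering.

Two linear orders compatible with $\omega$ differ by exchanges of consecutive indices that are not joined by an edge. Hence these data are the same as words in the letters, modulo commutation of letters with independent domains; this is the classical description of such monoids \cite{CF}. By Proposition \ref{bdiff}, $\mu$ sends the component of a word to the component of the product of its letters. Theorem \ref{monoid} now shows that $\mu$ is a bijection on components.

Fix one component $U$, given by $(x_1,\dots,x_r)$ and $\omega$. Choose representatives $f_i\in\QQ_{t_i}$ of the letters. Let $c_1,\dots,c_m$, $s_1,\dots,s_m$ and $L_0$ be as in Subsection \ref{clusters}. We have
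\[
U=\Big(\SCL_n(\ult;s)_\omega\times\prod_i(X_{t_i})_{f_i}\Big)\Big/\mathfrak{S},
\]
where $\mathfrak{S}$ is the group of permutations preserving the letters and $\omega$. Clusters with the same color are totally ordered by directed paths, so $\mathfrak{S}$ preserves each cluster. It is therefore the product, over the closed clusters, of the groups that permute equal prime knots within the cluster. It acts freely on $\SCL_n(\ult;s)_\omega$.

If $s_b$ is open, let $e_b$ be the single $f_i$ in the cluster $c_b$, and put $U_b=(X_{s_b})_{e_b}$. If $s_b$ is closed, let $e_b$ be the connected sum of the knots $f_i$ with $i\in c_b$, and let $U_b$ be the component of $\CC_2[\PPhat]$ that maps to $\KKhat_{e_b}$. By Theorem \ref{action}, the following square commutes:
\[
\begin{array}{ccc}
\prod_bU_b&\xrightarrow{\quad L_0\circ-\quad}&U\\[2pt]
\big\downarrow&&\big\downarrow{\scriptstyle\mu}\\[2pt]
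\prod_b(X_{s_b})_{e_b}&\xrightarrow{\ \ \mu(L_0;-)\ \ }&(X_s)_f
\end{array}
\qquad\text{where } f=\mu(L_0;e_1,\dots,e_m).
\]
The top map is a weak equivalence, by Lemma \ref{operations} and the freeness of the action of $\mathfrak{S}$. The left map is one by Theorem \ref{budney}. Two clusters with the same closed color are joined by a directed path of length two, so the product
\[
C_f=(s_1^+)_*(C_{e_1})\cdots(s_m^+)_*(C_{e_m})
\]
is reduced. By Propositions \ref{split} and \ref{bdiff}, the bottom map is a map of aspherical spaces inducing an isomorphism on $\pi_1$. Hence $\mu\colon U\to(X_s)_f$ is a weak equivalence.

The spaces $X_t\simeq\LL_k\times\Z^k$ have the homotopy type of CW--complexes \cite{Palais}. So does $U$, which is a bundle with fiber a product of components of such spaces over the semialgebraic set $\SCL_n(\ult;s)_\omega/\mathfrak{S}$. Whitehead's theorem gives the first assertion.

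Finally, stacking with a pure braid is a self-equivalence of $\LLhat_n$, whose homotopy inverse is stacking with the inverse braid. By Corollary \ref{cancel}, every component of $\LLhat_n$ is reached in this way from a unique component of $X_o^0$ and a unique braid.
\end{proof}

\begin{Rem}
The space $X^0_o$ is the preimage of the identity under the homomorphism $\pi_0\LLhat_n\to PB_n$ given by Corollary \ref{cancel}. For $n=2$ this homomorphism is the linking number, and $\AAA_2$ consists of all the atoms with zero linking matrix. Together with Example \ref{two}, Theorem \ref{free} is then \cite[Theorem 4.11]{BD}. For $n\geq3$ the subalgebra $X^0$ depends on the choice of the sets $\AAA_k$, but the operad and its action on $X$ do not.
\end{Rem}

\subsection{The homotopy types of the components}

\begin{Thm}\label{components}
Let $f$ be an $n$--string link. Write its class as a reduced product $(\Sigma_1)_*(N_1)\cdots(\Sigma_m)_*(N_m)$ followed by a pure braid. When $\Sigma_b$ is not an annulus, let $K_{b,1},K_{b,2},\dots$ be the outermost companions of the atom $N_b$. Then
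\[
(\LL_n)_f\ \simeq\prod_{\Sigma_b\text{ an annulus}}\KK_{N_b}\ \times\prod_{\Sigma_b\text{ not an annulus}}\ \prod_j\KK_{K_{b,j}} .
\]
In particular, the component of an atom with at least two strands is homotopy equivalent to the product of the components of its outermost companions. It is contractible if the complement of the atom is atoroidal.
\end{Thm}

\begin{proof}
Such an expression exists by Corollary \ref{cancel} and the grouping of letters into clusters used in the previous proof. The braid does not affect the homotopy type. Both sides are aspherical and have the homotopy type of CW--complexes. By Propositions \ref{bdiff} and \ref{split}, the fundamental group of the left side is $\prod_b\Gamma(N_b)$. If $\Sigma_b$ is an annulus, then $\Gamma(N_b)=\pi_1\KK_{N_b}$. Otherwise $\Gamma(N_b)\cong\prod_j\pi_1\KK_{K_{b,j}}$ by Proposition \ref{rigid}(ii).
\end{proof}

\end{document}
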